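\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Spectral curves of hyperbolic monopoles\\ of arbitrary charge and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the known necessary conditions on the spectral curve of an ${\rm SU}(2)$ hyperbolic monopole are sufficient, for every charge and every real mass. No smoothness or positivity assumption on the curve is needed. We also show that the cohomological condition among them persists under deformations that respect the other two. As an application, we find the spectral curve of the icosahedral 7-monopole for all masses in terms of elliptic functions.
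\end{abstract}

\section{Introduction}

A hyperbolic monopole is a smooth solution $({\rm d}_A,\Phi)$ of the ${\rm SU}(2)$ Bogomol'ny\u\i\ equation
\begin{equation}\label{Bog}
B_A=*{\rm d}_A\Phi
\end{equation}
on hyperbolic space $H^3$, with square-integrable curvature and with $\|\Phi\|\to m>0$ at infinity. The number $m$ is its mass, and the degree $k$ of $\Phi$ on a large sphere is its charge. Once the curvature of $H^3$ is fixed, the mass cannot be scaled away.

In euclidean space, Hitchin~\cite{HitMG,HitCM} attached an algebraic curve to each monopole and determined exactly which curves occur. The hard part is to show that a curve satisfying his conditions gives fields without singularities, and he did this through Nahm's equations. Hyperbolic monopoles also have spectral curves, by work of Atiyah~\cite{Ati} for integral mass and of Murray and Singer~\cite{MS96} in general. Murray, Norbury and Singer~\cite{MNS} proved that these curves satisfy an analogue of Hitchin's vanishing condition. The converse has been missing. The discrete Nahm equations of Braam and Austin~\cite{BA} describe monopoles only when $2m\in\bz$, and even in that case a converse was left as a conjecture in~\cite{MS00}. Hawksley~\cite{Haw} studied the boundary behaviour of monopoles arising from spectral curves.

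Norbury and Rom\~ao~\cite{NR} computed the mass dependence of the curves of charge two, of the tetrahedral curves of charge three and of the octahedral curves of charge four. They stated sufficiency as an expectation, and they used the word monopole for a curve satisfying the necessary conditions. They left aside the icosahedral case, where the curve is reducible. Further explicit curves have since been found for $m=\frac12$ \cite{MaSu,BCS,Sut21}. Sutcliffe~\cite{Sut25} recently obtained platonic curves, including icosahedral ones, for $m=\frac12,\frac32,\dots,\frac{13}{2}$ by iterating the discrete Nahm equations. The existence of symmetric monopoles of any mass follows from the rational map correspondence~\cite{JN}, but this does not identify their curves.

In this paper we prove sufficiency for all $k$ and all real $m>0$. In particular, every curve satisfying the conditions of~\cite{NR} belongs to a smooth solution of (\ref{Bog}). We then show that the vanishing condition, which takes much of the work in~\cite{NR}, need only be known for one member of a continuous family. This lets us extend the mass formulas of~\cite{NR} to the remaining platonic group.

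No Nahm transform is used. We join the twistor bundle of the curve to a flat one through a family of bundles of rank $2k$. Each of them is given by a matrix version of the Atiyah--Ward ansatz~\cite{AW,CFGY}, and its singularities are the zeroes of a determinant. The logarithm of this determinant is superharmonic up to a constant, so zeroes cannot appear along the family. The underlying identity is a hyperbolic counterpart of Prasad's formula~\cite{Pra} for the norm of the Higgs field. The spaces of sections that we use are those of~\cite{HitCM,MS00}.

\section{Spectral curves of hyperbolic monopoles}

\subsection{Twistor space}

We take $H^3=\{(x,y)\in\bc\times\br:y>0\}$, with Laplacian
$\Delta=y^2\partial_y^2-y\partial_y+4y^2\partial_x\partial_{\bar x}$.
On $Q=\bp^1\times\bp^1$ we use affine coordinates $(\zeta,z)$ and homogeneous coordinates $u=(\zeta,1)$, $v=(z,1)$. The coordinate $w$ of~\cite{NR} is $-1/\zeta$. Put
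\[
\delta=\det(v,\bar u)=z-\bar\zeta .
\]
The antidiagonal is $\{\delta=0\}$, and twistor space $Z$ is its complement. The point $(\zeta,z)\in Z$ is the geodesic from $\bar\zeta$ to $z$, and the real structure is $\sigma(u,v)=(\bar v,\bar u)$.

For $s\in\br$ and $p,q\in\bz$, a local section of $L^s(p,q)\to Z$ is a function $f(u,v)$ such that
\[
f(au,bv)=|a/b|^s a^pb^q f(u,v)
\]
and $e^{-is\arg\delta}f$ is locally holomorphic. We call the latter function a holomorphic representative of $f$. The function $f^\sigma=\overline{f\circ\sigma}$ is a section of $L^{-s}(q,p)$. The function $\varepsilon=\delta/|\delta|$ trivialises $L(-1,1)$, so $L\cong\cO(1,-1)$ as usual. Note that $\varepsilon\varepsilon^\sigma=-1$.

The geodesics through $X=(x,y)$ form the star $P_X\cong\bp^1$, parametrised by
\[
z=x+y\mu,\qquad \zeta=\bar x-y/\mu .
\]
On it $\arg\delta=\arg\mu$, and $|\mu|^{-s}$ is a global holomorphic frame of $L^s$. The functions $\zeta$ and $z$ are annihilated by
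\[
\cD_1=y\partial_y+\mu\partial_\mu-2y\mu\,\partial_x,\qquad
\cD_2=y\partial_y-\mu\partial_\mu+2y\mu^{-1}\partial_{\bar x}.
\]

We use the twistor correspondence~\cite{Ati,MS96} in the following form. Let $\cE\to Z$ be a holomorphic bundle that is trivial on every star, and put $E_X=H^0(P_X,\cE)$. The equations
\begin{equation}\label{Ward}
\cD_1e=(y\nabla_y+\phi-2y\mu\nabla_x)e,\qquad
\cD_2e=(y\nabla_y-\phi+2y\mu^{-1}\nabla_{\bar x})e
\end{equation}
define a connection $\nabla$ and an endomorphism $\phi=i\Phi$ of $E$ which solve the Bogomol'ny\u\i\ equation. Here $\cD_j$ acts on the components of $e$ in a holomorphic frame of $\cE$. The fibre of $\cE$ at a geodesic with unit tangent $T$ is the space of solutions of $(\nabla_T-\phi)e=0$ along it. The construction respects tensor products and exact sequences, and $\phi=-s$ for $\cE=L^s$.

A \emph{hermitian structure} on $\cE$ is a nondegenerate holomorphic pairing $\cE\otimes\overline{\sigma^*\cE}\to\cO$ with $\langle e',e\rangle=\langle e,e'\rangle^\sigma$. It induces a parallel hermitian form on $E$ for which $\phi$ is self-adjoint. We call it positive if this form is positive definite. For an ${\rm SU}(2)$ monopole, $\|\Phi\|^2=\frac12\tr\phi^2$. The solutions that decay at the two ends of a geodesic form line subbundles $L^\pm\subset\cE$, and the spectral curve is the divisor on which these coincide.

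\subsection{The conditions on the curve}

By a curve we mean an effective divisor, possibly singular or nonreduced. A monopole of charge $k$ and mass $m$ is determined by its spectral curve $\Sigma$ \cite{MS96}, and $\Sigma$ satisfies:
\begin{enumerate}
\item $\Sigma\subset Q$ is real, has bidegree $(k,k)$ and does not meet the antidiagonal;
\item $L^{2m+k}|_\Sigma$ is trivial;
\item $H^0(\Sigma,L^s(k-2,0))=0$ for $1\le s\le 2m+1$.
\end{enumerate}
Conditions 1 and 2 are proved in~\cite{MS96}, and condition 3 is the vanishing theorem of~\cite[Section 8]{MNS}. In~\cite{NR} the vanishing is required on the larger interval $0<s<2m+2$. Our general results are the following.

\begin{theorem}\label{main}
Let $k\ge1$ be an integer and $m>0$ a real number. A curve is the spectral curve of a hyperbolic monopole of charge $k$ and mass $m$ if and only if it satisfies conditions 1--3. The Higgs field of this monopole obeys
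\begin{equation}\label{Higgs}
\|\Phi\|^2=m^2+km-\tfrac14\Delta\log|\tau|,
\end{equation}
where $\tau$ is the Hankel determinant (\ref{tau}) below.
\end{theorem}

Following~\cite{NR}, we call $pp^\sigma+qq^\sigma=0$ a \emph{nullaron curve} if $p,q\in H^0(Q,\cO(k,0))$ have no common zero.

\begin{theorem}\label{deform}
Let $(\Sigma_r,m_r)$, $0\le r\le1$, be a continuous family of curves and numbers $m_r\ge0$ satisfying conditions 1 and 2. Suppose that $\Sigma_0$ is a spectral curve of mass $m_0>0$, or that $m_0=0$ and $\Sigma_0$ is a nullaron curve. Then $\Sigma_r$ is a spectral curve of mass $m_r$ whenever $m_r>0$.
\end{theorem}

Condition 3 cannot be restricted to integers $s$, even if $m$ is an integer.

\begin{example}
Take $k=2$, $m=1$ and the curves $\Sigma_\pm:\ w^2\pm\sqrt2\,wz+z^2=0$. The curve $\Sigma_-$ is that of the axially symmetric monopole of mass $1$. Both curves inherit a trivialisation of $L^4$ from the nullaron curve $w^4+z^4=0$, so both satisfy the same reality conditions. The curve $\Sigma_+$ consists of two lines meeting at two points, and $L^s$ has holonomy $e^{\pm3\pi is/2}$ around the resulting cycle. Hence $H^0(\Sigma_+,L^s)$ vanishes for $s=1,2,3$ but not for $s=\frac43$, and $\Sigma_+$ is not a spectral curve of mass $1$. Thus Conjecture~1.5 in the arXiv version of~\cite{MS00}, which imposes the vanishing only at integers, needs the correction given by Theorem~\ref{main}.
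\end{example}

From now on $\Sigma$ satisfies condition 1. We write it as $\psi=0$, with $\psi=\psi^\sigma$ positive on the antidiagonal. It contains no fibre of either projection of $Q$, so
\[
\Sigma_x=\Sigma\cap\{\zeta=\bar x\},\qquad \Sigma^x=\Sigma\cap\{z=x\}=\sigma(\Sigma_x)
\]
are schemes of length $k$. Also $H^0(\Sigma,\cO)=\bc$. Condition 2 provides nowhere vanishing sections
\[
\xi\in H^0(\Sigma,L^{2m}(k,-k)),\qquad \eta=\varepsilon\xi\in H^0(\Sigma,L^{2m+1}(k-1,1-k)),
\]
and $\eta\eta^\sigma=-\xi\xi^\sigma$ is a nonzero real constant. We scale it to be $\pm1$.

\section{A residue transform}

For $\beta\in H^0(\Sigma,L^\lambda(k-1,k-1))$ define
\[
\cP\beta(X)=-y\sum_{P_X\cap\Sigma}\Res\ |\mu|^\lambda\,\frac{\beta}{\psi}\,\frac{{\rm d}\mu}{\mu}.
\]
This is the restriction to $P_X$ of the class in $H^1(Z,L^\lambda(-1,-1))$ defined by the polar part $\beta/\psi$. So $\cP\beta$ is smooth on all of $H^3$, including points with $P_X\subset\Sigma$. The transform commutes with isometries and depends continuously on $(\Sigma,\lambda,\beta)$.

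For generic $X$, the set $P_X\cap\Sigma$ is finite and avoids $\mu=0,\infty$. Let $\Gamma$ be a holomorphic representative of $\beta/\psi$ near this set, and put
\[
I_\nu=\sum\Res\ \Gamma\mu^\nu\,\frac{{\rm d}\mu}{\mu}\qquad(\nu\in\lambda+\bz),
\]
so that $\cP\beta=-yI_\lambda$. Since $\cD_1\Gamma=\cD_2\Gamma=0$, integration by parts gives
\begin{equation}\label{chain}
(y\partial_y-\nu)I_\nu=2y\,\partial_xI_{\nu+1},\qquad
(y\partial_y+\nu)I_\nu=-2y\,\partial_{\bar x}I_{\nu-1}.
\end{equation}
Eliminating $I_{\lambda+1}$, we find
\begin{equation}\label{Helm}
\Delta\cP\beta=(\lambda^2-1)\cP\beta .
\end{equation}

Let $x_0$ be a point at infinity. After a rotation we may assume that $x_0\in\bc$ and $(\infty,x_0)\notin\Sigma$. We always choose coordinates in this way near the boundary.

\begin{lemma}\label{expansion}
Near $(x_0,0)$ we have
\[
\cP\beta=y^{1-\lambda}\beta_-(x,y^2)+y^{1+\lambda}\beta_+(x,y^2)
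\]
with $\beta_\pm$ real analytic, and
\begin{equation}\label{bdry}
\beta_-(x,0)=-\sum_{\Sigma_x}\Res\ |z-x|^\lambda\,\frac{\beta}{\psi}\,\frac{{\rm d}z}{z-x}.
\end{equation}
For $\lambda>0$, the function $\big(y/(1+|x|^2+y^2)\big)^{\lambda-1}\cP\beta$ extends continuously to the closed ball, and the extension is jointly continuous in $(\Sigma,\lambda,\beta)$.
\end{lemma}

\begin{proof}
For small $y$, the divisor $P_X\cap\Sigma$ splits into a part near $\Sigma_x$ and a part near $\Sigma^x$. On the first part we use the coordinate $z$, with $\zeta=\bar x-y^2/(z-x)$ and $|\mu|=|z-x|/y$. On the second we use $\zeta$, with $z=x-y^2/(\zeta-\bar x)$ and $|\mu|=y/|\zeta-\bar x|$. Integrals over fixed contours give the two terms. The last statement follows because the normalising factor is invariant under rotations.
\end{proof}

The next lemma is what excludes singularities.

\begin{lemma}\label{minimum}
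Let $G_r$ be a continuous family of square matrices whose entries are transforms $\cP\beta$ of a common weight $\lambda_r>0$. Suppose that their boundary values (\ref{bdry}) are invertible at every point at infinity.
\begin{enumerate}
\item[(a)] The set of $r$ for which $G_r$ is invertible on all of $H^3$ is open.
\item[(b)] If $r_n\to r$ is a sequence in this set and $\Delta\log|\det G_{r_n}|\le C$, then $r$ belongs to the set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{expansion} and compactness of the closed ball. For (b), choose a ball outside whose interior $G_r$ is invertible, and a smooth function $h$ on it with $\Delta h=1$. The functions $\log|\det G_{r_n}|-Ch$ are superharmonic, and they converge uniformly on the boundary of the ball. They are therefore uniformly bounded below inside it, and $\det G_r$ has no zero there.
\end{proof}

\section{Hermitian forms along the linear flow}

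In this section and the next we assume conditions 1--3. Put
\[
N_s=L^s(k-2,0)|_\Sigma,\qquad V_s=H^0(\Sigma,L^s(k-1,0)).
\]
Since $\chi(N_s)=0$, condition 3 says that $N_s$ has no cohomology for $1\le s\le2m+1$. Restriction of $L^s(k-1,0)|_\Sigma$ to $\Sigma_x$ has kernel $N_s$, and restriction to $\Sigma^x$ has kernel $L^s(k-1,-1)|_\Sigma\cong N_{s+1}$. Hence
\begin{equation}\label{restr}
\begin{aligned}
V_s&\cong H^0(\Sigma^x,L^s(k-1,0))&&\text{for }0\le s\le 2m,\\
V_t&\cong H^0(\Sigma_x,L^t(k-1,0))&&\text{for }1\le t\le 2m+1.
\end{aligned}
\end{equation}
Over a neighbourhood of either interval, $H^1$ vanishes and these spaces form a smooth vector bundle of rank $k$. The space $V_0$ consists of the polynomials in $\zeta$ of degree less than $k$.

For $f\in V_t$ and $g\in V_s$, let $R_{t,s}(x)(f,g)$ be the boundary value (\ref{bdry}) of $\beta=fg^\sigma$, with $\lambda=t-s$. The residue pairing on $\Sigma_x$ is perfect. So if $0\le s\le2m$, (\ref{restr}) shows that
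\begin{equation}\label{kernel}
R_{t,s}(x)(f,\cdot)=0\iff f|_{\Sigma_x}=0\iff f\in(\zeta-\bar x)H^0(\Sigma,N_t).
\end{equation}

If $f,g\in V_s$, then $fg^\sigma$ extends uniquely to a section $[f,g]$ of $\cO(k-1,k-1)$ on $Q$, because $\cO(-1,-1)$ has no cohomology. By the residue theorem, $h_s(x):=R_{s,s}(x)$ is the hermitian form
\[
h_s(x)(f,g)=\frac{[f,g](\bar x,x)}{\psi(\bar x,x)}.
\]
For $0\le s\le 2m$ its rank is independent of $x\in\bp^1$ by (\ref{kernel}), and hence so is its signature.

\begin{proposition}\label{positive}
The form $h_s(x)$ is positive definite for $0<s\le2m$.
\end{proposition}

\begin{proof}
We have $h_0(x)(f,f)=|f(\bar x)|^2/\psi(\bar x,x)\ge0$. We claim that if $h_s\ge0$ for some $s\in[0,2m]$, then the $s$-derivative of $h_s(x_0)$ is positive definite on the kernel of $h_s(x_0)$. Applied at $s=0$, the claim gives positivity for small $s>0$. It also rules out a first value $s>0$ at which positivity is lost, since $h$ would have a negative direction just before that value.

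To prove the claim, let $f=(\zeta-\bar x_0)p$ be a nonzero element of the kernel, with $p\in H^0(\Sigma,N_s)$. Extend it to a smooth family $f_t\in V_t$ with $f_s=f$. The function $R_{t,t'}(x_0)(f_t,f_{t'})$ vanishes identically for $t=s$. So the derivative that we want is that of $R_{s+\lambda,s}(x_0)(f_{s+\lambda},f)$ at $\lambda=0$. This quantity equals $B_\lambda(x_0)$, where
\[
B_\lambda(x)=-\sum_{\Sigma_x}\Res\ |z-x|^\lambda\,\frac{f_{s+\lambda}\,p^\sigma}{\psi}\,{\rm d}z .
\]

The section $fp^\sigma$ extends to a polynomial of bidegree $(k-1,k-2)$, so $B_0=0$ by the residue theorem. Let $\dot B$ be the derivative of $B_\lambda$ at $\lambda=0$. The integrand of $B_\lambda$ is $(z-x)^\lambda$ times a holomorphic function of $(\bar x,z)$. Differentiating in $x$ and using the residue theorem again gives
\[
\partial_x\dot B=\sum_{\Sigma_x}\Res\ \frac{fp^\sigma}{\psi}\,\frac{{\rm d}z}{z-x}
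=-\frac{h_s(x)(f,f)}{x-x_0}.
\]
As a function of the homogeneous coordinate $u$, $B_\lambda$ is smooth and scales by $|a|^{2\lambda}a^{-1}$ under $u\mapsto au$. Since $B_0=0$, it follows that $\dot B=O(1/|x|)$ at infinity. The Cauchy--Pompeiu formula now gives
\[
\dot B(x_0)=\frac1\pi\int_\bc\frac{h_s(x)(f,f)}{|x-x_0|^2}\,{\rm d}^2x\ \ge 0 .
\]
If the integral vanished, $f$ would lie in the kernel of every $h_s(x)$. By (\ref{kernel}) it would then vanish on every $\Sigma_x$, so $f=0$.
\end{proof}

The map $f\mapsto\eta f^\sigma$ is an antilinear isomorphism $V_s\to V_{2m+1-s}$, and $[\eta f^\sigma,\eta g^\sigma]=\eta\eta^\sigma[g,f]$. Therefore
\begin{equation}\label{mirror}
\eta\eta^\sigma\,h_t\ \text{ is positive definite for }1\le t<2m+1 .
\end{equation}

\section{A family of bundles of rank $2k$}

Throughout this section,
\[
0\le s\le m,\qquad t=2m+1-s,\qquad \lambda=t-s\ge1 .
\]
Let $G_s$ be the $k\times k$ matrix function on $H^3$ with entries $\cP(fg^\sigma)$, where $f$ and $g$ run through bases of $V_t$ and $V_s$ that depend continuously on $s$. Its boundary value $R_{t,s}$ is invertible by (\ref{kernel}) and condition 3. Our aim is to show that $G_0$ is invertible everywhere.

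\subsection{The Higgs field}

Let $U$ be the space of antilinear functionals on $V_s$, and write $\ev$ for the evaluation maps $V_r\otimes L^{-r}(1,0)\to\cO_\Sigma(k,0)$. Consider pairs $(\chi,f)$, where $f$ is a local section of $V_t\otimes L^{-t}(1,0)$ and $\chi$ is a local section of $U\otimes L^{-s}(0,-1)$ with poles on $\Sigma$. We require that $\psi\chi$ be holomorphic and that
\[
(\psi\chi)(g)=\ev(f)\,g^\sigma\ \text{ on }\Sigma\qquad\text{for all }g\in V_s .
\]
These pairs form a bundle $\cG_s$ on $Z$, which is an extension
\begin{equation}\label{ext}
0\to U\otimes L^{-s}(0,-1)\to\cG_s\to V_t\otimes L^{-t}(1,0)\to0 .
\end{equation}
On $P_X$ this is an extension of $\cO(1)^k$ by $\cO(-1)^k$ with class $G_s(X)$. So $\cG_s$ is trivial on $P_X$ exactly when $G_s(X)$ is invertible.

\begin{lemma}\label{logdet}
If $G_s$ is invertible on $H^3$, then the Higgs field of $\cG_s$ satisfies
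\[
\Delta\log\det G_s=k(\lambda^2-1)-2\tr(\phi-m)^2 .
\]
\end{lemma}

\begin{proof}
It is enough to work near a generic $X$. Write $G=G_s=-yI$, where $I=I_\lambda$ and the $I_\nu$ are now maps $V_t\to U$. A section over $P_X$ is determined by two vectors $f_0,f_1\in V_t$. Its holomorphic representatives are $f=\mu^t(f_0+f_1/\mu)$ and $\chi=\mu^s\hat\chi$, where
\[
\hat\chi(\mu)=\sum\Res_{\mu'}\ \Gamma\,\mu'^{\lambda}\,(f_0+f_1/\mu')\,\frac{{\rm d}\mu'}{\mu-\mu'} .
\]
Thus $\hat\chi(0)=-(If_0+I_{\lambda-1}f_1)$, and $\hat\chi\sim(I_{\lambda+1}f_0+If_1)/\mu$ as $\mu\to\infty$.

Take $f_0,f_1$ constant, and let $(p_0,p_1)=(y\nabla_y+\phi)(f_0,f_1)$. In the first equation of (\ref{Ward}), the terms of lowest order at $\mu=0$ give
\[
p_1=(t-1)f_1,\qquad Ip_0+I_{\lambda-1}p_1=(y\partial_y+s)(If_0+I_{\lambda-1}f_1).
\]
Let $(q_0,q_1)=(y\nabla_y-\phi)(f_0,f_1)$. In the second equation, the terms of highest order at $\mu=\infty$ give
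\[
q_0=-tf_0,\qquad I_{\lambda+1}q_0+Iq_1=(y\partial_y+1-s)(I_{\lambda+1}f_0+If_1).
\]
Using (\ref{chain}) to eliminate $I_{\lambda\pm1}$, we get
\[
Ip_0=(y\partial_y+s)If_0+2y\,\partial_xI\,f_1,\qquad
Iq_1=-2y\,\partial_{\bar x}I\,f_0+(y\partial_y+1-s)If_1 .
\]
Subtracting, and using $s+t-1=2m$, we obtain
\[
2(\phi-m)=y\begin{pmatrix}G^{-1}\partial_yG&2G^{-1}\partial_xG\\ 2G^{-1}\partial_{\bar x}G&-G^{-1}\partial_yG\end{pmatrix}.
\]
Hence
\[
2\tr(\phi-m)^2=y^2\tr\big((G^{-1}\partial_yG)^2+4\,G^{-1}\partial_xG\,G^{-1}\partial_{\bar x}G\big).
\]
The right-hand side equals $\tr(G^{-1}\Delta G)-\Delta\log\det G$, and (\ref{Helm}) completes the proof.
\end{proof}

This construction and Lemma~\ref{logdet} do not use condition 3. They apply to any $k$-dimensional subspaces of $V_s$ and $V_t$.

\subsection{The hermitian structure}

For $0<s\le m$, define
\[
\cE_s=\{(a,f)\in V_s\otimes L^{-s}(1,0)\ \oplus\ V_t\otimes L^{-t}(1,0):\ \ev a=\ev f\}.
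\]
We extend $[\cdot,\cdot]$ to local sections by $[\sum a_ig_i,\sum a'_jg_j]=\sum a_i(a'_j)^\sigma[g_i,g_j]$.

\begin{lemma}\label{herm}
For $0<s\le m$, the map $(a,f)\mapsto([a,\cdot]/\psi,\,f)$ is an isomorphism $\cE_s\to\cG_s$, and
\[
\langle(a,f),(a',f')\rangle=\frac{[a,a']-[f,f']}{\psi}
\]
is a hermitian structure on $\cE_s$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $[a,a']=\ev(a)\ev(a')^\sigma$, so both formulas are well defined. Let $H_s$ be the matrix $([g_i,g_j])$ for a basis of $V_s$. Modulo $\psi$ it is locally the product of a column and a row, so $\psi^{k-1}$ divides $\det H_s$. Comparing degrees, $\det H_s$ is a constant multiple of $\psi^{k-1}$. The constant is nonzero by Proposition~\ref{positive}. The same holds for $H_t$ by (\ref{mirror}).

By (\ref{restr}), $\ev$ is surjective on the first summand. So the inclusion of $\cE_s$ in the direct sum has determinant $\psi$, up to a unit. The same is true for the inclusion of the subbundle $K=\{f=0\}$ in the first summand. The pairing therefore has determinant $\psi^{2-2k}\det H_s\det H_t$, and the map $K\to U\otimes L^{-s}(0,-1)$ has determinant $\psi^{1-k}\det H_s$. Both are units. Since $\cE_s/K=V_t\otimes L^{-t}(1,0)$, the lemma follows.
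\end{proof}

\subsection{From a flat connection to the monopole}

\begin{lemma}\label{start}
The matrix $G_m$ is invertible on $H^3$, the hermitian structure of $\cE_m$ is positive, and $\xi\xi^\sigma=-1$.
\end{lemma}

\begin{proof}
Here $t=m+1$. Tensor with $L^m$, and use $\varepsilon$ to identify $L^{-1}(1,0)$ with $\cO(0,1)$. Then $\cE_m\otimes L^m$ is a subsheaf of
\begin{equation}\label{sum}
V_m\otimes\cO(1,0)\ \oplus\ V_{m+1}\otimes\cO(0,1)
\end{equation}
defined by a condition along $\Sigma$. It therefore extends to $Q$, and so do (\ref{ext}) and the pairing.

The extension (\ref{ext}) on $Q$ is classified by one constant matrix, since $H^1(Q,\cO(0,-2))=\bc$. At each $X$, $G_m(X)$ is a nonzero multiple of this matrix. The matrix is invertible, because $G_m$ is invertible near infinity. So $G_m$ is invertible everywhere, and our bundle, being pulled back from an extension of $\cO(1)^k$ by $\cO(-1)^k$ with invertible class, is trivial on $Q$. In a global frame the pairing is holomorphic on $Q$, hence constant.

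Over the antidiagonal the bundle equals (\ref{sum}). Since $\varepsilon\varepsilon^\sigma=-1$, the pairing there is $h_m\oplus h_{m+1}$. We know that $h_m$ is positive definite. If $\eta\eta^\sigma=-1$, then $h_{m+1}$ is negative definite by (\ref{mirror}). In that case $V_m\otimes\cO(1,0)$ is a maximal positive subbundle of a trivial bundle with a constant hermitian form. It projects isomorphically onto a fixed maximal positive subspace, so it is topologically trivial. But its degree on the antidiagonal is $\pm k\neq0$. Hence $\eta\eta^\sigma=1$, and the pairing is positive.
\end{proof}

\begin{proposition}\label{nozero}
The matrix $G_0$ is invertible on $H^3$.
\end{proposition}

\begin{proof}
Let $J$ be the set of $s\in\,]0,m]$ for which $G_s$ is invertible on $H^3$ and $\cE_s$ is positive. It contains $m$ by Lemma~\ref{start}. It is open by Lemma~\ref{minimum}(a), since a continuous family of nondegenerate forms has constant signature.

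For $s\in J$, the Higgs field is self-adjoint for a positive definite form. So Lemma~\ref{logdet} gives
\[
\Delta\log|\det G_s|\le k(\lambda^2-1)\le4km(m+1).
\]
By Lemma~\ref{minimum}(b), $G_s$ is invertible at every limit point $s\in[0,m]$ of $J$. If $s>0$, the limiting form is nondegenerate by Lemma~\ref{herm}, hence positive. Thus $J=\,]0,m]$, and $0$ is a limit point of $J$.
\end{proof}

\section{Construction of the monopole}

In this section we assume only conditions 1 and 2, with $m\ge0$ and $\xi\xi^\sigma=-1$. Set
\begin{equation}\label{tau}
\tau=\det\big(\cP(\eta z^{i+j})\big)_{0\le i,j<k}.
\end{equation}
This is $\det G_0$, formed from the subspaces of $V_0$ and $V_{2m+1}$ spanned by the $\zeta^j$ and the $\eta z^i$. Under condition 3 these subspaces are the whole spaces. The boundary value of $G_0$ is always invertible, because polynomials in $z$ of degree less than $k$ restrict isomorphically to $\Sigma_x$.

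As in~\cite{HitMG,MS96}, the curve determines a bundle of rank two:
\[
\cE=\{(a,b)\in L^m(k,0)\oplus L^{-m}(0,k):\ a=\xi b\text{ on }\Sigma\}.
\]
It carries the structures
\[
\omega(e,e')=\frac{ab'-a'b}{\psi},\qquad je=(b^\sigma,-a^\sigma),\qquad
\langle e,e'\rangle=\omega(je',e)=\frac{aa'^\sigma+bb'^\sigma}{\psi}.
\]
Near $\Sigma$, the sections $(\psi,0)$ and $(\xi,1)$ form a frame, for any local extension of $\xi$. So $\omega$ is a symplectic form and $\langle\cdot,\cdot\rangle$ is a hermitian structure. If $\cE$ is trivial on every star and positive, we obtain a smooth ${\rm SU}(2)$ solution of (\ref{Bog}).

\begin{lemma}\label{ranktwo}
The bundle $\cE$ is trivial on $P_X$ if and only if $\tau(X)\neq0$. If $\tau$ has no zeroes and $\cE$ is positive, then (\ref{Higgs}) holds.
\end{lemma}

\begin{proof}
Let $W$ be the space of polynomials in $z$ of degree less than $k$. The multiplication map $W\otimes\cO(0,1)\to\cO(0,k)$ is onto, with kernel $\cO^{k-1}$.

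For $(\chi,f)\in\cG_0$, we regard $f$ as a section of $W\otimes L^{-2m}(0,1)$. Its image $b$ in $L^{-2m}(0,k)$ satisfies $\ev f=\xi b$ on $\Sigma$. The pairs with $\chi=0$ and $b=0$ form a subbundle $(L^{-2m})^{k-1}$.

Dually, $U\otimes\cO(0,-1)$ contains $\cO(0,-k)$ with quotient $\cO^{k-1}$, and the polar part of $\chi$ lies in this line subbundle. So there is a surjection $\cG_0\to\cO^{k-1}$. Its kernel consists of the pairs with $\chi(g)=ag^\sigma/\psi$, where $a$ is a section of $\cO(k,0)$ equal to $\xi b$ on $\Sigma$. Thus $\cG_0$ has a filtration with quotients
\[
(L^{-2m})^{k-1},\qquad\cE\otimes L^{-m},\qquad\cO^{k-1}.
\]

A bundle on $\bp^1$ is trivial exactly when its twist by $\cO(-1)$ has no cohomology. So $\cE$ and $\cG_0$ are trivial on the same stars. The filtration also gives $\tr(\phi-m)^2=2(k-1)m^2+2\|\Phi\|^2$ for $\cG_0$. Substituting this and $\lambda=2m+1$ in Lemma~\ref{logdet} yields (\ref{Higgs}).
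\end{proof}

\begin{proposition}\label{monopole}
If $m>0$ and $\tau$ has no zeroes, then $\cE$ is positive. It defines a monopole of mass $m$ and charge $k$ with spectral curve $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Positivity.} A section of $\cE$ over $P_X$ has the form
\[
e=(|\mu|^{-m}p(\zeta),\ |\mu|^mq(z)),
\]
where $p,q$ are polynomials of degree at most $k$ and $p=|\mu|^{2m}\xi q$ on $P_X\cap\Sigma$. Let $X\to(x_0,0)$, and normalise the coefficient vector of $(p,q)$ to have length one. As in Lemma~\ref{expansion}, $p=O(y^{2m})$ on the part of $P_X\cap\Sigma$ near $\Sigma^x$, and $q=O(y^{2m})$ on the part near $\Sigma_x$. So every limit of $(p,q)$ has the form
\[
\big(c_1\psi(\zeta,x_0),\ c_2\psi(\bar x_0,z)\big),\qquad(c_1,c_2)\neq0 .
\]
Evaluating $\langle e,e\rangle$ at $\mu=1$ shows that it tends to $(|c_1|^2+|c_2|^2)\psi(\bar x_0,x_0)>0$. Hence the form is positive definite near $x_0$, and there $\|e\|$ bounds the coefficients of $p$ and $q$ up to a constant. As the form is nondegenerate, it is positive definite on all of $H^3$.

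\emph{Mass and energy.} By Lemma~\ref{expansion}, near the boundary
\[
\log|\tau|=-2km\log y+T(x,y^2,y^{4m+2})
\]
with $T$ real analytic. Since $\Delta\log y=-2$ and $\Delta y^2=0$, formula (\ref{Higgs}) gives
\[
\|\Phi\|^2=m^2+y^2T_1(x)+O(y^4+y^{4m+2})
\]
for a smooth function $T_1$. This expansion may be differentiated, so
\[
2\|{\rm d}_A\Phi\|^2=\Delta\|\Phi\|^2=O(y^4+y^{4m+2}).
\]
Thus $\|\Phi\|\to m$. The curvature is square-integrable, since the volume form is $y^{-3}{\rm d}^2x\,{\rm d}y$.

\emph{Spectral curve.} The pairs $(a,0)$ form a line subbundle of $\cE$, isomorphic to $L^m(0,-k)$ and locally generated by $(\psi,0)$. Fix a geodesic $\gamma=(\zeta_0,z_0)$, in coordinates adapted to the boundary point $z_0$. For $X\in\gamma$, let $e\in E_X$ be the section with value $(\psi,0)$ at $\gamma$. For every $e'\in E_X$,
\[
\omega(e,e')=|\mu|^mq'(z_0),\qquad |\mu|=y/|\zeta_0-\bar x| .
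\]
As $X\to z_0$ along $\gamma$, this is $O(y^m)\|e'\|$. Hence $\|e\|=O(y^m)$, and this solution decays. Two independent solutions cannot both decay, because $\omega$ is constant on them. So the subbundle is $L^+$. Applying $j$, we see that $(0,\psi)$ generates $L^-$. Finally $\omega((\psi,0),(0,\psi))=\psi$, so the spectral curve is the divisor $\Sigma$.

\emph{Charge.} Since ${\rm d}_A\Phi$ decays exponentially, the decaying solutions along the geodesics leaving a point are asymptotic to an eigenline of $\Phi$. They form the bundle $L^+$ over a star, which has degree $-k$. So the charge is $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was recalled in Section 2. If conditions 1--3 hold, then $\xi\xi^\sigma=-1$ by Lemma~\ref{start}, and $\tau$ has no zeroes by Proposition~\ref{nozero}. Now apply Proposition~\ref{monopole} and Lemma~\ref{ranktwo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
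The spaces $H^0(\Sigma_r,L^{2m_r}(k,-k))$ all have dimension one, so they form a line bundle and we can choose $\xi_r$ continuously. The sign of $\xi_r\xi_r^\sigma$ is then constant.

At $r=0$ this sign is negative, $\tau$ has no zeroes and $\cE$ is positive. For a spectral curve we have just proved this. For a nullaron curve we take $\xi=p/q^\sigma=-q/p^\sigma$. Then $\xi\xi^\sigma=-1$, and $(p,q^\sigma)$, $(-q,p^\sigma)$ is a global orthonormal frame of $\cE$.

The set of $r$ for which $\tau_r$ has no zeroes and $\cE$ is positive is open by Lemma~\ref{minimum}(a). On this set, (\ref{Higgs}) gives $\Delta\log|\tau_r|\le4m_r(m_r+k)$. So the set is closed by Lemma~\ref{minimum}(b), and it equals $[0,1]$. Proposition~\ref{monopole} finishes the proof.
\end{proof}

\section{Icosahedral symmetry}

Returning to the coordinates $(w,z)$, we consider the curves $\Sigma_\alpha$ of bidegree $(7,7)$ given by
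\begin{equation}\label{ico}
(w-z)\Big((w-z)^6+\alpha\big((w+z)(w^5z^5-1)+5w^2z^2(w+z)^2+wz(w^4+z^4)\big)\Big)=0
\end{equation}
for $0<\alpha\le7$. Up to a rotation, this is the form used in~\cite{Sut25}. Put $b=32/\alpha$ and
\[
F(c)=c^3+(64-80b)c^2+(720b^3-640b^2)c+1600b^4-1728b^5 .
\]
The discriminant of $F$ is $-2^{12}b^5(b-1)^2(27b-32)^3<0$, so $F$ has a single real root $e$. The elliptic curve $E_b:\ d^2=F(c)$ contains the point
\[
P=(c_0,d_0)=\big(b^2+128b,\ b(b^2-352b-1024)\big).
\]
Let $\Lambda$ be the period lattice of ${\rm d}c/d$, and set
\[
\varpi=\int_e^\infty\frac{{\rm d}c}{\sqrt{F(c)}},\qquad
\rho=\varpi-{\rm sgn}(d_0)\int_e^{c_0}\frac{{\rm d}c}{\sqrt{F(c)}} .
\]
Then $\Lambda\cap\br=2\varpi\bz$. The number $\rho\in\,]0,2\varpi[$ is continuous in $b$, and up to sign it is the elliptic logarithm of $P$.

\begin{theorem}\label{icothm}
For $0<\alpha<7$, the curve (\ref{ico}) is the spectral curve of an icosahedrally symmetric 7-monopole of mass
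\begin{equation}\label{icomass}
m=\frac{6\varpi}{\rho}-\frac72 .
\end{equation}
In terms of the Weierstra\ss\ function of $\Lambda$, this gives
\begin{equation}\label{icowp}
\wp\left(\frac{12\varpi}{2m+7}\right)=\frac{3b^2+304b+64}{12}.
\end{equation}
The map $\alpha\mapsto m$ is a decreasing bijection from $]0,7[$ to $]0,\infty[$. Every icosahedrally symmetric 7-monopole lies in the ${\rm PSL}_2\bc$-orbit of one of these.
\end{theorem}

\begin{proof}
\emph{The quotient curve.} Put $\ell=1+\zeta z$, so that the diagonal $P_0=\{\ell=0\}$ is the star at the centre $(0,1)$. Put $(a_0,a_1,a_2)=(1-\zeta z,2z,2\zeta)$. By Klein~\cite[Part II, Chapter IV]{Kle}, the $A_5$-invariant polynomials in the $a_i$ are generated by $K_2=a_0^2+a_1a_2=\ell^2$, by
\[
K_6=8a_0^4a_1a_2-2a_0^2a_1^2a_2^2+a_1^3a_2^3-a_0(a_1^5+a_2^5),
\]
and by forms $K_{10}$ and $K_{15}$, subject to the relation
\[
K_{15}^2=K_{10}^3-1728K_6^5+720K_2K_6^3K_{10}-80K_2^2K_6K_{10}^2+64K_2^3(5K_6^2-K_2K_{10})^2 .
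\]
On $a_2=0$ one has $K_{10}=a_1^{10}-128a_0^5a_1^5$. The exchange $a_1\leftrightarrow a_2$ fixes $K_{10}$ and changes the sign of $K_{15}$.

The curve (\ref{ico}) is $P_0\cup C_b$, where $C_b=\{K_6=b\ell^6\}$. Expanding its equation gives
\begin{equation}\label{convex}
\psi=\ell\Big(\ell^6-\frac{K_6}{b}\Big)=\Big(1-\frac\alpha7\Big)\ell^7+\frac\alpha7\,(pp^\sigma+qq^\sigma),
\end{equation}
with $p=\zeta^7-7\zeta^2$ and $q=7\zeta^5+1$. So condition 1 holds, and $\Sigma_7$ is the nullaron curve of the icosahedral rational map of~\cite{HMS}.

The curves $C_b$ and $P_0$ meet transversally in the orbit of the twelve vertices. Elsewhere $A_5$ acts freely on $C_b$, since a rotation fixes only points of the diagonal and the antidiagonal. By Klein's relation, $(c,d)=(K_{10}/\ell^{10},K_{15}/\ell^{15})$ defines the quotient map $\pi:C_b\to E_b$. In particular $C_b$ is smooth. The vertices are mapped to the point at infinity.

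\emph{The linear flow.} The bundle $L^s$ is ${\rm SO}(3)$-equivariant. It has the invariant smooth frame $(|u|/|v|)^s$, which is holomorphic along $P_0$. Hence $L^s|_{C_b}$ descends to $E_b$, and its class in ${\rm Pic}^0E_b=\bc/\Lambda$ is $s\kappa$ for some $\kappa\in\bc$ depending continuously on $b$. We claim that, with a suitable choice of sign for this identification,
\begin{equation}\label{kappa}
\kappa=\rho/6 .
\end{equation}

Let $K(z)$ be the binary form of degree $12$ that vanishes at the vertices. Then $\varepsilon^{12}K^\sigma/K$ is an invariant meromorphic section of $L^{12}$. The fibre $\zeta=0$ meets $C_b$ in one vertex and in the five points with $a_0=\ell=1$, $a_2=0$, $a_1^5=-b$. These five points have $c=c_0$, so they lie over one of $\pm P$. The corresponding points of the fibre $z=0$ lie over the other. The zeroes and poles at the vertices cancel. Thus $L^{12}$ descends to the difference of the points $P$ and $-P$, and we can choose the sign so that $12\kappa-2\rho\in\Lambda$.

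Now let $b\to\infty$. The lattice $b^{5/6}\Lambda$ tends to that of $d^2=c^3-1728$, while $\rho\sim2/b$. Up to a constant factor, $\kappa=\int_{C_b}\theta\wedge\pi^*({\rm d}c/d)$, where $\theta$ is the $(0,1)$-form giving the holomorphic structure of $L$ in the invariant frame. Rescale the direction normal to $P_0$ by setting $\ell=b^{-1/6}n$. Then $C_b$ converges smoothly to the smooth curve $n^6=K_6|_{P_0}$, and $b^{5/6}\pi^*({\rm d}c/d)$ converges. The inclusion $C_b\to Z$ converges to the projection onto $P_0$, where $\theta$ restricts to zero. Hence $b^{5/6}\kappa\to0$. So the lattice point $12\kappa-2\rho$ is zero for large $b$, and by continuity for all $b\ge32/7$. This proves (\ref{kappa}).

\emph{The mass.} Define $m$ by (\ref{icomass}), so that $(2m+7)\kappa=2\varpi$. Then $L^{2m+7}$ has an invariant trivialisation on $C_b$. In the invariant frame it takes the same value at all twelve vertices, so it extends across $P_0$. Thus condition 2 holds.

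For $\alpha=7$, the bundle $L^7$ is trivial on the nullaron curve. The trivialisation is invariant because $A_5$ has no nontrivial characters. So $7\rho/6\in2\varpi\bz$, and $0<\rho<2\varpi$ forces $\rho=12\varpi/7$. That is, $m=0$.

For $\alpha<7$, the hermitian matrix of coefficients of $\psi$ is positive definite by (\ref{convex}). Its nondegeneracy is equivalent to $H^0(\Sigma_\alpha,\cO(7,-2))=0$ \cite[Section 2.1]{MNS}. If $L^7$ were trivial, this group would be $H^0(\Sigma_\alpha,\cO(0,5))\neq0$. So $m\ne0$ for $\alpha<7$. The asymptotics above show that $m\to\infty$ as $\alpha\to0$. Hence $m$ is positive on $]0,7[$ and takes every positive value.

Theorem~\ref{deform} now shows that $\Sigma_\alpha$ is a spectral curve of mass $m$. The monopole is symmetric because it is determined by its curve. Equation (\ref{icowp}) follows from $\rho=12\varpi/(2m+7)$ and $c=4\wp-(64-80b)/3$.

\emph{Uniqueness.} By~\cite{JN}, monopoles of charge $k$ and given mass correspond ${\rm SO}(3)$-equivariantly to rational maps of degree $k$, taken modulo rotations of the target. Under the binary icosahedral group, the binary forms of degree $7$ split into irreducible representations of dimensions $2$ and $6$. So there is only one invariant pencil, and it has only one invariant hermitian form up to scale. Hence, for a fixed $A_5\subset{\rm SO}(3)$, there is only one symmetric 7-monopole of each mass. This gives the last two assertions.
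\end{proof}

\section{Half-integer and infinite mass}

We end with two checks on Theorem~\ref{icothm}. For rational $m$, formula (\ref{icomass}) makes $P$ a torsion point. For $m=\frac12$ it requires $\rho=3\varpi/2$, and for $m=\frac32$ it requires $\rho=6\varpi/5$. So $P$ should have order $4$ and $5$ respectively. Sutcliffe~\cite{Sut25} finds $\alpha=2$ and $\alpha=\frac13$ for these masses. For $b=16$, the addition law gives $2P=(704,0)$, so $P$ has order $4$. For $b=96$, both $2P$ and $3P$ have $c=82944$, so $P$ has order $5$.

As $\alpha\to0$ we have $e\sim12b^{5/3}$, $\varpi\sim\frac13e^{-1/2}B(\frac16,\frac12)$ and $\rho\sim2/b$, where $B$ is the beta function. Therefore
\[
\lim_{m\to\infty}m^6\alpha=\frac{\Gamma(\frac16)^6\,\Gamma(\frac13)^6}{128\,\pi^3}.
\]
In the rescaled coordinate $\tilde\eta=m(z-w)$ of~\cite{NR}, the curves (\ref{ico}) converge to
\[
\tilde\eta^7+\frac{\Gamma(\frac16)^6\,\Gamma(\frac13)^6}{64\,\pi^3}\ \tilde\eta\,z\,(z^{10}+11z^5-1)=0 .
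\]
This is the spectral curve of the euclidean dodecahedral monopole of Houghton and Sutcliffe~\cite{HS}.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ati} M.F. Atiyah, Magnetic monopoles in hyperbolic spaces, in \emph{Vector Bundles on Algebraic Varieties (Bombay, 1984)}, Oxford University Press, 1987, 1--33.

\bibitem{AW} M.F. Atiyah and R.S. Ward, Instantons and algebraic geometry, \emph{Commun. Math. Phys.} 55 (1977) 117--124.

\bibitem{BCS} S. Bolognesi, A. Cockburn and P.M. Sutcliffe, Hyperbolic monopoles, JNR data and spectral curves, \emph{Nonlinearity} 28 (2015) 211--235.

\bibitem{BA} P.J. Braam and D.M. Austin, Boundary values of hyperbolic monopoles, \emph{Nonlinearity} 3 (1990) 809--823.

\bibitem{CFGY} E. Corrigan, D.B. Fairlie, R.G. Yates and P. Goddard, The construction of self-dual solutions to SU(2) gauge theory, \emph{Commun. Math. Phys.} 58 (1978) 223--240.

\bibitem{Haw} R. Hawksley, \emph{Hyperbolic Monopoles}, PhD thesis, University of Edinburgh, 1998.

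\bibitem{HitMG} N.J. Hitchin, Monopoles and geodesics, \emph{Commun. Math. Phys.} 83 (1982) 579--602.

\bibitem{HitCM} N.J. Hitchin, On the construction of monopoles, \emph{Commun. Math. Phys.} 89 (1983) 145--190.

\bibitem{HMS} C.J. Houghton, N.S. Manton and P.M. Sutcliffe, Rational maps, monopoles and Skyrmions, \emph{Nucl. Phys. B} 510 (1998) 507--537.

\bibitem{HS} C.J. Houghton and P.M. Sutcliffe, Octahedral and dodecahedral monopoles, \emph{Nonlinearity} 9 (1996) 385--401.

\bibitem{JN} S. Jarvis and P. Norbury, Compactification of hyperbolic monopoles, \emph{Nonlinearity} 10 (1997) 1073--1092.

\bibitem{Kle} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

\bibitem{MaSu} N.S. Manton and P.M. Sutcliffe, Platonic hyperbolic monopoles, \emph{Commun. Math. Phys.} 325 (2014) 821--845.

\bibitem{MNS} M.K. Murray, P. Norbury and M.A. Singer, Hyperbolic monopoles and holomorphic spheres, \emph{Ann. Global Anal. Geom.} 23 (2003) 101--128; arXiv:math/0111202.

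\bibitem{MS96} M.K. Murray and M.A. Singer, Spectral curves of non-integral hyperbolic monopoles, \emph{Nonlinearity} 9 (1996) 973--997.

\bibitem{MS00} M.K. Murray and M.A. Singer, On the complete integrability of the discrete Nahm equations, \emph{Commun. Math. Phys.} 210 (2000) 497--519; arXiv:math-ph/9903017.

\bibitem{NR} P. Norbury and N.M. Rom\~ao, Spectral curves and the mass of hyperbolic monopoles, \emph{Commun. Math. Phys.} 270 (2007) 295--333.

\bibitem{Pra} M.K. Prasad, Yang--Mills--Higgs monopole solutions of arbitrary topological charge, \emph{Commun. Math. Phys.} 80 (1981) 137--149.

\bibitem{Sut21} P.M. Sutcliffe, Spectral curves of hyperbolic monopoles from ADHM, \emph{J. Phys. A} 54 (2021) 165401.

\bibitem{Sut25} P.M. Sutcliffe, Platonic solutions of the discrete Nahm equation, arXiv:2511.03027.

\end{thebibliography}
\end{small}

\end{document}
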